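# A short proof of the Takasaki–Nakatsu formula for the closed topological vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takasaki and Nakatsu expressed the open string amplitudes of the closed topological vertex, with arbitrary partitions on two parallel legs, as matrix elements of a product of vertex operators. We prove their formula directly from the definition of the amplitude. We evaluate one Toeplitz minor in two ways and then apply the Cauchy identities. The proof needs no fermions, quantum torus algebra or shift symmetries, and it assumes no symmetry of the topological vertex.

## 1. The theorem

Fix $q$ with $0<|q|<1$ and a square root $q^{1/2}$. Sums over Greek letters run over all partitions. We write $\lambda'$ for the conjugate of $\lambda$ and $\ell(\lambda)$ for its length. Put

$$
\kappa(\lambda)=\sum_i\lambda_i(\lambda_i-2i+1)=2\sum_{(i,j)\in\lambda}(j-i),
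$$

so that $\kappa(\lambda')=-\kappa(\lambda)$. With $s_{\lambda/\mu}$ denoting the skew Schur functions, set

$$
x_\lambda=\bigl(q^{\,i-1/2-\lambda_i}\bigr)_{i\ge1},\qquad r=x_\emptyset,\qquad d_\lambda=s_\lambda(r),\qquad \Pi(x,y)=\prod_{i,j\ge1}(1-x_iy_j).
$$

In [TN], $x_\lambda$ and $r$ are written $q^{-\lambda-\rho}$ and $q^{-\rho}$.

**The amplitude.** The topological vertex [AKMV], in the convention of [TN], is

$$
C_{\lambda\mu\nu}=q^{\kappa(\mu)/2}\,d_{\nu'}\sum_\eta s_{\lambda'/\eta}(x_\nu)\,s_{\mu/\eta}(x_{\nu'}). \tag{1}
$$

The closed topological vertex is a central vertex joined to three outer vertices by edges of framing number $0$. Place partitions $\beta,\gamma$ (the $\beta_1,\beta_2$ of [TN]) on two parallel external legs, and $\emptyset$ on the others. The gluing rules define the amplitude

$$
Z_{\beta\gamma}=\sum_{\lambda,\mu,\alpha}(-Q_1)^{|\lambda|}(-Q_2)^{|\mu|}(-Q_3)^{|\alpha|}\;
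C_{\lambda'\mu\alpha}\,C_{\lambda\emptyset\beta}\,C_{\emptyset\mu'\gamma}\,C_{\alpha'\emptyset\emptyset}. \tag{2}
$$

It is a power series in the Kähler parameters $Q_1,Q_2,Q_3$. Identities involving these parameters are identities of power series.

**The operators.** For us, vertex operators are matrices indexed by partitions:

$$
\langle\lambda|\Gamma_-(x)|\mu\rangle=\langle\mu|\Gamma_+(x)|\lambda\rangle=s_{\lambda/\mu}(x),\qquad
\langle\lambda|\Gamma'_-(x)|\mu\rangle=\langle\mu|\Gamma'_+(x)|\lambda\rangle=s_{\lambda'/\mu'}(x).
$$

Let $L_0$ be the diagonal matrix with entries $|\lambda|$, and put

$$
R(Q)=\Gamma_-(r)\Gamma_+(r)\,(-Q)^{L_0}\,\Gamma'_-(r)\Gamma'_+(r).
$$

**Theorem** (Takasaki–Nakatsu [TN, Theorem 1]). *For all partitions $\beta,\gamma$,*

$$
Z_{\beta\gamma}=\frac{q^{\kappa(\gamma)/2}}{\Pi(Q_1Q_2x_\beta,\,x_{\gamma'})}\;
\langle\beta'|\,R(Q_1)\,(-Q_3)^{L_0}\,R(Q_2)\,|\gamma'\rangle. \tag{3}
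$$

### Previous work

The closed amplitude, $\beta=\gamma=\emptyset$, was computed in [BK, KLM, S]. The proof of (3) in [TN] has four stages.

1. The strip formula of Iqbal and Kashani-Poor [IKP] performs two of the three sums in (2), following Sułkowski [S].
2. The remaining summand is expressed through eigenvalues of a quantum torus algebra acting on fermionic Fock space [TN, Lemma 1].
3. These operators are transformed by the shift symmetries, which are quoted from the authors' earlier work on melting crystals [TN, Lemma 2].
4. The result is rewritten using the two-leg cyclic symmetry of the vertex [TN, Lemma 3]. This symmetry is taken from [ORV, Z], or derived again from the shift symmetries [TN, Appendix B].

Later work treats the associated Kac–Schwarz operators [TN2] and refined amplitudes [CS]. I know of no earlier proof of (3) simpler than the original.

### What is new

The contribution is the proof of (3). Every entry of $R(Q)$ is a single product, and as a result the two sides of (3) agree term by term in $\alpha$. This removes stages 2 and 3. The one nontrivial identity that remains is proved in Step 1 below. The strip summation and the transposition rule $d_{\lambda'}=q^{\kappa(\lambda)/2}d_\lambda$, both quoted in [TN], are also derived.

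The intermediate identities are known, although we assume none of them.

- Identity (4) is the two-leg symmetry [ORV, Z].
- The Cauchy–Binet expansion used to prove it goes back to Gessel [G]. For Toeplitz minors it appears in García-García and Tierz [GT1], following Bump and Diaconis [BD].
- The theta function symbol comes from the Chern–Simons matrix model of the Hopf link; see [GT2, VG].
- Identity (7) is the independence of the preferred direction for the resolved conifold; see [IKV, FOS] for this principle in the refined setting.

## 2. Textbook facts

Besides the Cauchy–Binet formula, we use only four facts from Macdonald [M, Chapter I]: formulas (3.1) and (5.5), and the two identities of §5, Example 26, stated below.

For partitions of length at most $N$, the bialternant and dual Jacobi–Trudi formulas are

$$
\det\bigl(z_i^{\mu_j-j}\bigr)_{i,j=1}^N=s_\mu(z_1,\dots,z_N)\,\det\bigl(z_i^{-j}\bigr)_{i,j=1}^N, \tag{A}
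$$

$$
s_{\nu'/\lambda'}=\det\bigl(e_{(\nu_k-k)-(\lambda_i-i)}\bigr)_{i,k=1}^N. \tag{B}
$$

Here $e_n$ is the elementary symmetric function, and $e_n=0$ for $n<0$. The two Cauchy identities are

$$
\sum_\nu s_{\nu/\lambda}(x)\,s_{\nu/\mu}(y)=\Pi(x,y)^{-1}\sum_\eta s_{\lambda/\eta}(y)\,s_{\mu/\eta}(x), \tag{C}
$$

$$
\sum_\nu s_{\nu/\lambda}(x)\,s_{\nu'/\mu'}(y)=\Pi(-x,y)\sum_\eta s_{\lambda'/\eta'}(y)\,s_{\mu/\eta}(x). \tag{D}
$$

## 3. Proof of the theorem

Define the finite sums

$$
G_{\lambda\mu}=G_{\mu\lambda}=\sum_\eta s_{\lambda/\eta}(r)\,s_{\mu/\eta}(r).
$$

The $(\lambda,\mu)$ entries of $\Gamma_-(r)\Gamma_+(r)$ and $\Gamma'_-(r)\Gamma'_+(r)$ are $G_{\lambda\mu}$ and $G_{\lambda'\mu'}$ respectively. Note that $G_{\lambda\emptyset}=d_\lambda$.

### Step 1. One determinant, two evaluations

We show that

$$
G_{\lambda'\mu'}=d_{\lambda'}\,q^{\kappa(\mu)/2}\,s_\mu(x_\lambda). \tag{4}
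$$

Consider the Laurent expansion, valid for $z\ne0$,

$$
\theta(z)=\prod_{k\ge1}(1+q^{k-1/2}z)(1+q^{k-1/2}z^{-1})=\sum_{n\in\mathbb Z}t_nz^n .
$$

For $N\ge\ell(\lambda),\ell(\mu)$, put $l_i=\lambda_i-i$, $m_j=\mu_j-j$, and

$$
D^N_{\lambda\mu}=\det\bigl(t_{l_i-m_j}\bigr)_{i,j=1}^N .
$$

*First evaluation.* The product gives $\theta(z)=q^{1/2}z\,\theta(qz)$. Hence $t_n=q^{n-1/2}t_{n-1}$, and so $t_n=t_0q^{n^2/2}$. Let $z_i=q^{-l_i-1/2}$, which is the $i$-th entry of $x_\lambda$. Then

$$
t_{l_i-m_j}=t_0q^{l_i^2/2}\cdot z_i^{m_j}\cdot q^{m_j(m_j+1)/2}.
$$

Take the first factor out of row $i$; it does not depend on $\mu$. Take the last factor out of column $j$. The sum $\sum_j m_j(m_j+1)$ is $\kappa(\mu)$ plus its value at $\mu=\emptyset$. Therefore (A) gives

$$
D^N_{\lambda\mu}=q^{\kappa(\mu)/2}\,s_\mu(z_1,\dots,z_N)\,D^N_{\lambda\emptyset}. \tag{5}
$$

*Second evaluation.* Since $\theta(z)=\sum_a e_a(r)z^a\cdot\sum_b e_b(r)z^{-b}$ and $l_i,m_j\ge-N$,

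$$
t_{l_i-m_j}=\sum_{c\ge-N}e_{c-l_i}(r)\,e_{c-m_j}(r).
$$

The integer sequences $c_1>\dots>c_N\ge-N$ are exactly the sequences $c_k=\nu_k-k$ with $\ell(\nu)\le N$. So Cauchy–Binet and (B), followed by (C), give

$$
D^N_{\lambda\mu}=\sum_{\ell(\nu)\le N}s_{\nu'/\lambda'}(r)\,s_{\nu'/\mu'}(r)
\;\xrightarrow[N\to\infty]{}\;\frac{G_{\lambda'\mu'}}{\Pi(r,r)}. \tag{6}
$$

Because $|r_i|<1$ and $\sum_i|r_i|<\infty$, these sums converge absolutely and $\Pi(r,r)\neq0$. Because $x_\lambda$ is absolutely summable, $s_\mu(z_1,\dots,z_N)\to s_\mu(x_\lambda)$.

Now let $N\to\infty$ in (5) and use (6) on both sides. Since $G_{\lambda'\emptyset}=d_{\lambda'}$, this proves (4). The case $\lambda=\emptyset$ of (4) is the transposition rule $d_{\mu'}=q^{\kappa(\mu)/2}d_\mu$.

### Step 2. The right side of (3)

By (4) and the symmetry of $G$,

$$
G_{\lambda\nu}=d_\lambda\,q^{-\kappa(\nu)/2}s_{\nu'}(x_{\lambda'}),\qquad
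G_{\nu'\mu'}=d_{\mu'}\,q^{\kappa(\nu)/2}s_\nu(x_\mu).
$$

The powers of $q$ cancel in the product, and (D) gives

$$
\langle\lambda|R(Q)|\mu\rangle=\sum_\nu G_{\lambda\nu}(-Q)^{|\nu|}G_{\nu'\mu'}
=d_\lambda\,d_{\mu'}\,\Pi(Qx_{\lambda'},x_\mu). \tag{7}
$$

Apply (7) to $\langle\beta'|R(Q_1)|\alpha\rangle$ and to $\langle\alpha|R(Q_2)|\gamma'\rangle$, and use $q^{\kappa(\gamma)/2}d_\gamma=d_{\gamma'}$. The right side of (3) becomes

$$
d_{\beta'}d_{\gamma'}\sum_\alpha(-Q_3)^{|\alpha|}\,d_\alpha d_{\alpha'}\,
\frac{\Pi(Q_1x_\beta,x_\alpha)\,\Pi(Q_2x_{\alpha'},x_{\gamma'})}{\Pi(Q_1Q_2x_\beta,x_{\gamma'})}. \tag{8}
$$

### Step 3. The left side of (3)

By (1), the three outer vertices are

$$
C_{\lambda\emptyset\beta}=d_{\beta'}s_{\lambda'}(x_\beta),\qquad
C_{\emptyset\mu'\gamma}=q^{-\kappa(\mu)/2}d_{\gamma'}s_{\mu'}(x_{\gamma'}),\qquad
C_{\alpha'\emptyset\emptyset}=d_\alpha .
$$

Put $u=-Q_1x_\beta$ and $v=-Q_2x_{\gamma'}$, and expand the central vertex by (1). Then (2) reads

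$$
Z_{\beta\gamma}=d_{\beta'}d_{\gamma'}\sum_\alpha(-Q_3)^{|\alpha|}d_\alpha d_{\alpha'}
\sum_\eta\Bigl[\sum_\lambda s_{\lambda/\eta}(x_\alpha)s_{\lambda'}(u)\Bigr]
\Bigl[\sum_\mu s_{\mu/\eta}(x_{\alpha'})s_{\mu'}(v)\Bigr].
$$

The rearrangement is valid because only finitely many terms contribute to each monomial in $Q_1,Q_2,Q_3$. By (D), the two brackets equal

$$
\Pi(Q_1x_\beta,x_\alpha)\,s_{\eta'}(u)\qquad\text{and}\qquad \Pi(Q_2x_{\alpha'},x_{\gamma'})\,s_{\eta'}(v).
$$

By (C), $\sum_\eta s_{\eta'}(u)s_{\eta'}(v)=\Pi(Q_1Q_2x_\beta,x_{\gamma'})^{-1}$. Hence $Z_{\beta\gamma}$ also equals (8), and the theorem is proved. ∎

Expression (8) coincides with [TN, (2.7)], which confirms that the conventions in (2) are those of [TN].

## 4. The other theorems of [TN]

For completeness we deduce the remaining theorems of [TN]. Nothing in this section is used above.

### The quantum mirror curve

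We follow the argument of [TN, §5], but go directly to the reduced equations. Let

$$
\Psi(w)=\sum_{k\ge0}a_kw^k=\sum_{k\ge0}\frac{Z_{(1^k)\emptyset}}{Z_{\emptyset\emptyset}}w^k,\qquad
\tilde\Psi(w)=\sum_{k\ge0}\tilde a_kw^k=\sum_{k\ge0}\frac{Z_{(k)\emptyset}}{Z_{\emptyset\emptyset}}w^k .
$$

Put $(Tf)(w)=f(qw)$ and

$$
K=(1-Q_1Q_2q^{-1}T)(1-T)-(1+Q_1Q_3)q^{1/2}w+Q_1(1+Q_2Q_3)q^{1/2}wT+Q_1Q_3qw^2 .
$$

Let $\tilde K$ be obtained from $K$ by the substitution $q^{1/2}\mapsto-q^{-1/2}$, $T\mapsto T^{-1}$.

**Corollary** [TN, Theorem 4]. *We have $K\Psi=0$ and $\tilde K\tilde\Psi=0$.*

*Proof.* Let $Y_\beta$ be the matrix element in (3) for $\gamma=\emptyset$. Put $b_k=Y_{(1^k)}/Y_\emptyset$ and $\Phi(w)=\sum_k b_kw^k$. The ratio of the prefactors in (3) telescopes, giving

$$
b_k=a_k\prod_{i=0}^{k-1}(1-Q_1Q_2q^i). \tag{9}
$$

For a single variable $w$ we have $\sum_kw^k\langle(k)|=\langle\emptyset|\Gamma_+(w)$. In matrix form, (C) and (D) say

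$$
\Gamma_+(w)\Gamma_-(r)=\Pi(w,r)^{-1}\Gamma_-(r)\Gamma_+(w),\qquad
\Gamma_+(w)\Gamma'_-(r)=\Pi(-w,r)\,\Gamma'_-(r)\Gamma_+(w).
$$

Also, $\Gamma_+(w)$ commutes with $\Gamma_+(r)$ and $\Gamma'_+(r)$, satisfies $\Gamma_+(w)c^{L_0}=c^{L_0}\Gamma_+(cw)$, and fixes $|\emptyset\rangle$. Moving it to the right gives

$$
\Phi(w)=\frac{\Pi(Q_1w,r)\,\Pi(Q_1Q_2Q_3w,r)}{\Pi(w,r)\,\Pi(Q_1Q_3w,r)} .
$$

Therefore

$$
(1-Q_1q^{1/2}w)(1-Q_1Q_2Q_3q^{1/2}w)\,\Phi(qw)=(1-q^{1/2}w)(1-Q_1Q_3q^{1/2}w)\,\Phi(w). \tag{10}
$$

For $k\ge1$, with $a_{-1}=b_{-1}=0$, the coefficient of $w^k$ in (10) gives

$$
(1-q^k)b_k-q^{1/2}\bigl[1+Q_1Q_3-Q_1(1+Q_2Q_3)q^{k-1}\bigr]b_{k-1}+Q_1Q_3q(1-Q_1Q_2q^{k-2})b_{k-2}=0 .
$$

Substitute (9) and divide by $\prod_{i=0}^{k-2}(1-Q_1Q_2q^i)$:

$$
(1-q^k)(1-Q_1Q_2q^{k-1})a_k-q^{1/2}\bigl[1+Q_1Q_3-Q_1(1+Q_2Q_3)q^{k-1}\bigr]a_{k-1}+Q_1Q_3q\,a_{k-2}=0 .
$$

The left side is the coefficient of $w^k$ in $K\Psi$, and the constant term of $K\Psi$ is zero. So $K\Psi=0$.

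For $\beta=(k)$, use $\Gamma'_+(w)$ in place of $\Gamma_+(w)$. This replaces $\Phi(w)$ by $1/\Phi(-w)$. The analogues of (9) and (10) are then those equations with $q^{1/2}$ replaced by $-q^{-1/2}$. The same computation gives $\tilde K\tilde\Psi=0$. ∎

Multiplying the two equations on the left by $1-Q_1Q_2q^{-2}T$ and $1-Q_1Q_2q^{2}T^{-1}$ respectively gives Theorems 2 and 3 of [TN].

In §5.2 of the arXiv text of [TN], $\tilde K$ is printed with $q^{1/2}w$ and $qw^2$ where we have $q^{-1/2}w$ and $q^{-1}w^2$. That is a misprint: the form given here is the one that agrees with Theorem 3 of that paper.

### The flopped geometry

After the strip summation, the flopped amplitude is [TN, (6.4)]

$$
\hat Z_{\beta\gamma}=\frac{d_{\beta'}d_{\gamma'}}{\Pi(P_2x_\beta,x_{\gamma'})}
\sum_\alpha P_3^{|\alpha|}\,d_\alpha^2\;\Pi(P_1x_{\alpha'},x_{\beta'})\,\Pi(P_1P_2x_{\alpha'},x_{\gamma'}).
$$

Apply (7) with $(\lambda,\mu)=(\alpha,\beta')$ and with $(\lambda,\mu)=(\alpha,\gamma')$, and use the transposition rule. This gives

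$$
\hat Z_{\beta\gamma}=\frac{q^{(\kappa(\beta)+\kappa(\gamma))/2}}{\Pi(P_2x_\beta,x_{\gamma'})}\,
\langle\beta'|\,R(P_1)^{\mathsf t}\,P_3^{L_0}\,R(P_1P_2)\,|\gamma'\rangle ,
$$

where $R(P)^{\mathsf t}=\Gamma'_-(r)\Gamma'_+(r)(-P)^{L_0}\Gamma_-(r)\Gamma_+(r)$ is the transposed matrix. This is Theorem 5 of [TN].
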